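\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Beyond the $L$-Separated Placement: The Many-User Load of Cyclic Multi-Access Coded Caching under MDS and Uncoded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the $(K,L,M,N)$ multi-access coded caching system, in which each of $K$ users reads $L\ge2$ consecutive cache nodes on a ring. Wan, Wei, Cheng, and Caire recently found the optimal delivery for the widely used cyclically $L$-separated placement, and left a factor of two between its load and their converse for general uncoded placement. We show that, with many users, the problem is governed by an explicit piecewise linear function $\Lambda$ of $\kappa=N/M$, which satisfies
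\[
\Lambda(\kappa)=\kappa-(L-1)\log_2(\kappa/L)+O(L).
\]
First, $\Lambda(\kappa)$ is achievable whenever $KM/N\ge2$, and for every integer $\kappa\ge L$ it is exactly the optimal load under MDS placement as $K\to\infty$. Second, the optimal many-user load over all uncoded placements lies between $\Lambda(\kappa)$ and $\Lambda(\kappa)+L$. Both converses allow arbitrary nonlinear delivery. It follows that the $L$-separated placement is not optimal among uncoded placements, and that its excess load is unbounded. Its ratio to the uncoded optimum nevertheless tends to one as $LM/N\to0$. The schemes turn the broadcast link into a separate link to every cache node. Under MDS placement, this is done by differentiating the files with respect to the coefficients of the cache code.
\end{abstract}

\section{Introduction}

Coded caching \cite{MN} uses storage near the users to make one broadcast message useful to many of them. In the multi-access coded caching (MACC) model of Hachem, Karamchandani, and Diggavi \cite{HKD}, the storage belongs to $K$ cache nodes arranged on a ring. Each node holds the equivalent of $M$ out of $N$ files, and each of $K$ users reads $L$ consecutive nodes. The problem is to find the smallest broadcast load that serves every demand. Throughout, $t=KM/N$ and $\kappa=N/M$.

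\subsection{Case $L=1$}

The scheme of Maddah-Ali and Niesen has load $(K-t)/(t+1)$ for integer $t$. For $N\ge K$ it is optimal under uncoded placement \cite{WTP,YMA18}. Under arbitrary placement and for large libraries, Yu, Maddah-Ali, and Avestimehr \cite{YMA19} proved that it is optimal within a factor of two, and exactly optimal when a cache holds at least about half of the library.

\subsection{General case $L>1$}

The load $(K-tL)/(t+1)$ was obtained in \cite{HKD} for $L\mid K$ and by Cheng \emph{et al.} \cite{CWLZC} in general. Serbetci \emph{et al.} \cite{SPE} and Reddy and Karamchandani \cite{RK,RK2} found larger multicasting gains. Coded placements have been designed for particular parameter ranges \cite{NR,VRJ,CLK}.

Much of this work uses the \emph{cyclically $L$-separated placement}. It divides each file equally among all $t$-sets of nodes whose cyclic distances are at least $L$. Wan, Wei, Cheng, and Caire \cite{WWCC} proved that its optimal load is
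\begin{equation}\label{eq:sep}
R_{\rm sep}=\frac{t}{t+1}\,S(\kappa),\qquad S(\kappa)=\frac{(\kappa-L)(\kappa-L+1)}{\kappa}.
\end{equation}
From the acyclic index coding bound they also derived a converse for all uncoded placements. It equals $S(\kappa)/2$ when $t$ and $\kappa$ are integers. Their paper is the closest earlier work and the starting point of this one.

\subsection{Motivation and Contributions}

Once the delivery for the standard placement is known, the remaining question is whether that placement is the right one. We answer this question and determine how much other placements gain.

\begin{itemize}
\item We find the exact many-user load $\Lambda(\kappa)$ under MDS placement, for every $L\ge 2$ and every integer $\kappa\ge L$. The scheme works for all rational $\kappa$, and its load can be as small as $L/(2L-1)$ times $S(\kappa)$.
\item We prove that every uncoded placement needs load at least $\frac{t}{t+1}\Lambda(\kappa)$. This removes the factor of two of \cite{WWCC} as $LM/N\to0$, uniformly in $t$.
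\item We construct an uncoded placement whose many-user load is below $\Lambda(\kappa)+L$. It improves on the $L$-separated placement by $(L-1)\log_2(\kappa/L)-O(L)$ files.
\end{itemize}

The proofs use several known ideas. Submodularity was used to go beyond the acyclic bound in \cite{BKL,LS}. We combine it with the greedy ordering of Edmonds \cite{Edmonds}, and with a sliding-window inequality of the kind used in \cite{HKD}. Our uncoded placement is a version, with overlapping groups, of the product placements in \cite{YCTC,SZG}. The code construction uses the trellis view of linear codes \cite{Forney} and Rado's theorem \cite{Rado}.

\subsection{Organization and Notation}

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:conv} proves the converses, and Section~\ref{sec:scheme} describes the schemes. Section~\ref{sec:concl} concludes. The Appendix proves a combinatorial lemma.

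\emph{Notations:} We write $[a:b]=\{a,\dots,b\}$, $[a]=[1:a]$, and $x^+=\max\{x,0\}$. User and node indices are taken modulo $K$. We always assume $L\ge2$ and put
\[
m=L-1 .
\]
Constants in $O(\cdot)$ are absolute.

\section{System Model}\label{sec:model}

\subsection{The cyclical MACC system}

A server holds independent uniform files $\mathbf w_1,\dots,\mathbf w_N$ of $B$ bits each, where $B$ may be chosen large. Before the demands are known, node $c$ stores a function $Z_c$ of the library of at most $MB$ bits. User $k$ reads the nodes in its \emph{window} $\mathcal A_k=[k:k+m]$ and requests the file $\mathbf w_{d_k}$. The server broadcasts a function $X$ of the library and the demands.

A load $R$ is achievable if, for all demands, $H(X)\le RB$ and each user $k$ recovers $\mathbf w_{d_k}$ from $X$ and $(Z_c)_{c\in\mathcal A_k}$. The infimum of the achievable loads is $R^\star$. Since $R^\star=0$ for $M\ge N/L$ \cite{HKD}, we assume $\kappa\ge L$.

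\subsection{Uncoded and MDS placements}

In an \emph{uncoded placement}, each node stores a subset of the file bits. Let $\mathbf w_{n,\mathcal T}$ be the part of $\mathbf w_n$ stored at exactly the nodes in $\mathcal T$, and let $x_{\mathcal T}=\sum_n H(\mathbf w_{n,\mathcal T})/(NB)$. Then
\begin{equation}\label{eq:mem}
\sum_{\mathcal T}x_{\mathcal T}=1,\qquad \sum_{\mathcal T}|\mathcal T|\,x_{\mathcal T}\le t .
\end{equation}

For integer $\kappa$, we call a placement \emph{MDS} if each node stores a $B/\kappa$-bit function of each file, and any $\kappa$ consecutive nodes determine every file. The functions need not be linear. Storing one symbol of a $[K,\kappa]$ MDS code per node is an example.

The optimal loads in these two classes, with unrestricted delivery, are denoted by $R^\star_{\rm u}$ and $R^\star_{\rm MDS}$.

\section{Main Results and Performance Analysis}\label{sec:main}

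Let $g_1<g_2<\cdots$ be the elements of
\begin{equation}\label{eq:G}
\mathcal G=[m+1:3m-1]\;\cup\;\{2^jg:\ j\ge1,\ g\in[2m:3m-1]\}.
\end{equation}
Define $\Lambda$ on $[L,\infty)$ by linear interpolation between the points
\begin{equation}\label{eq:Lambda}
\kappa_p=L+\frac{g_1+\dots+g_p}{m},\qquad \Lambda(\kappa_p)=\kappa_p-L-p,\qquad p=0,1,2,\dots
\end{equation}
Its slope on $[\kappa_p,\kappa_{p+1}]$ is $1-m/g_{p+1}\in(0,1)$. For $L=2$, the corner points are $\Lambda(2^j)=2^j-j-1$.

We record three consequences of the definition. We have $\kappa_{2m-1}=5m-1$, and $g_{p+m}=2g_p$ for $p\ge m$. Induction on $p$ therefore gives
\begin{equation}\label{eq:mean}
\kappa_p=\frac2m\,(g_{p-m+1}+\dots+g_p),\qquad p\ge 2m-1 .
\end{equation}
For these $p$ we have $g_{p+1}=2g_{p-m+1}$, and for smaller $p$ we have $g_{p+1}=L+p$. In both cases,
\begin{equation}\label{eq:gk}
g_{p+1}\le\kappa_p .
\end{equation}
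Finally, $p=2m-1+jm$ gives $\kappa_p=2^j(5m-1)$ and $\Lambda(\kappa_p)=\kappa_p-(j+3)m$. Since $\kappa-\Lambda(\kappa)$ is increasing,
\begin{equation}\label{eq:log}
\Bigl|\Lambda(\kappa)-\kappa+m\log_2\frac{8\kappa}{5m-1}\Bigr|\le m,\qquad \kappa\ge5m-1 .
\end{equation}

\begin{theorem}[Exact many-user load under MDS placement]\label{thm:mds}
For every rational $\kappa\ge L$ and every $K\ge2\kappa$, a linear scheme achieves the load $\Lambda(\kappa)$. If $\kappa$ is an integer, its placement is MDS, and
\[
\lim_{K\to\infty}R^\star_{\rm MDS}=\Lambda(\kappa)
\]
uniformly in $N\ge K$.
\end{theorem}

\begin{theorem}[Optimal load under uncoded placement]\label{thm:unc}
For $N\ge K$ and every real $t\in[1,K/L]$,
\begin{equation}\label{eq:unc}
\frac{t}{t+1}\,\Lambda(\kappa)\;\le\;R^\star_{\rm u}\;\le\;\Lambda\Bigl(\Bigl\lceil \frac{K}{\lfloor t\rfloor}\Bigr\rceil+L-1\Bigr).
\end{equation}
In particular, as $K\to\infty$ with $\kappa$ fixed, every limit point of $R^\star_{\rm u}$ lies in $[\Lambda(\kappa),\Lambda(\kappa)+L)$.
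\end{theorem}

The last statement follows from \eqref{eq:unc}, because the argument of $\Lambda$ on the right is eventually at most $\kappa+L$ and $\Lambda$ has slope less than one. The lower bounds of both theorems are proved in Section~\ref{sec:conv}, and the upper bounds in Section~\ref{sec:det}.

\subsection{Theoretical Comparisons}

\begin{corollary}[The $L$-separated placement]\label{cor:sep}
Let $N\ge K$ and let $t\ge1$ be an integer.
\begin{enumerate}
\item As $\kappa/L\to\infty$, both $R^\star_{\rm u}$ and $R_{\rm sep}$ equal $(1+o(1))K/(t+1)$, uniformly in $t$ and $L$.
\item As $t\to\infty$ with $\kappa$ and $L$ fixed, every limit point of $R_{\rm sep}-R^\star_{\rm u}$ equals $(L-1)\log_2(\kappa/L)+O(L)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
We have $\frac{t}{t+1}\Lambda(\kappa)\le R^\star_{\rm u}\le R_{\rm sep}\le\frac{t}{t+1}\kappa=\frac K{t+1}$, and $\Lambda(\kappa)/\kappa\to1$ by \eqref{eq:log}. The second claim follows from Theorem~\ref{thm:unc}, \eqref{eq:log}, and $S(\kappa)=\kappa+O(L)$.
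\end{IEEEproof}

For a finite example, take $K=105$, $L=2$, and $t=15$. The best delivery for the $L$-separated placement has load $225/56>4$, whereas Theorem~\ref{thm:unc} gives an uncoded placement with load $\Lambda(8)=4$.

The two theorems also show that, in the many-user limit, no uncoded placement beats the scheme of Theorem~\ref{thm:mds}. Its relative gain over \eqref{eq:sep} can approach a factor of two: at $\kappa=\kappa_1=L^2/m$ we have $\Lambda/S=L/(2L-1)$. From this memory size upward, the scheme is asymptotically optimal among all codes.

\begin{corollary}[Arbitrary placement, large caches]\label{cor:all}
Let $\kappa\in(L,L^2/m]$ be rational. As $N\to\infty$ and then $K\to\infty$, $R^\star$ tends to $\Lambda(\kappa)=(\kappa-L)/L$.
\end{corollary}

\begin{IEEEproof}
A MACC scheme is a single-access scheme with cache fraction $\mu=L/\kappa\ge1/2$. For $K/2\le n\le K-1$ and all large $N$, \cite[Theorem~4]{YMA19} gives $R^\star\ge\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\mu$. With $n=\lceil\mu K\rceil$, this tends to $(1-\mu)/\mu=(\kappa-L)/L$. Theorem~\ref{thm:mds} gives the matching upper bound.
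\end{IEEEproof}

\subsection{Numerical Comparisons}

Table~\ref{tab:num} compares the bounds in the many-user limit. The load of the new schemes does not carry the factor $t/(t+1)$ of \eqref{eq:sep}, so the scheme of \cite{WWCC} can remain better for small $t$.

\begin{table}[!ht]
\centering
\caption{Loads as $t\to\infty$ through the integers.}\label{tab:num}
\begin{tabular}{cccccc}
\toprule
$L$&$\kappa$&Uncoded converse&MDS optimum and&New uncoded&$L$-separated\\
&&of \cite{WWCC}&new uncoded converse&scheme&optimum \cite{WWCC}\\
\midrule
2&4&0.75&1&1.75&1.50\\
2&8&2.63&4&4.88&5.25\\
2&32&14.53&26&26.97&29.06\\
4&7&0.86&1&2.57&1.71\\
4&14&3.93&5&7.25&7.86\\
4&56&24.61&41&43.81&49.21\\
\bottomrule
\end{tabular}
\end{table}

\section{Proofs of Theorems \ref{thm:mds} and \ref{thm:unc}: Converse Bounds}\label{sec:conv}

The acyclic bound reveals one node after another, so late users already know most of their files. We instead merge intervals of nodes along a binary tree. Most users are then counted when only a few nodes have been revealed.

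\subsection{A Merging Inequality}

Choose $p$ with $\kappa\in[\kappa_p,\kappa_{p+1}]$, and put $n=g_{p+1}$ and $s=n-m$. By \eqref{eq:gk}, $n\le\kappa\le K$.

Start from an integer interval $I_0$ of $n$ nodes. Cut every interval of length at least $4m$ into two equal halves. This is possible by \eqref{eq:G}, and the halves again have length in $\mathcal G$. Cut every shorter interval into its last node and the rest, until only single nodes remain. We write $I',I''$ for the two parts of $I$, and $\sum_I$ for a sum over all intervals that are cut.

Say that user $k$ is \emph{inside} $I$ if $[k':k'+m]\subseteq I$ for some $k'\equiv k \pmod K$. Say that it \emph{straddles} $I$ if it is inside $I$ but inside neither part. The number $\omega(I)$ of straddling users is $m$ if $|I|\ge4m$, one if $L\le|I|<4m$, and zero otherwise. Put $\Gamma(n)=\sum_I\omega(I)|I|$. We claim that
\begin{equation}\label{eq:tree}
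\sum_I\omega(I)=s,\qquad s\kappa-\Gamma(n)=n\Lambda(\kappa).
\end{equation}

The first identity counts the users inside $I_0$. For the second, let $\sigma(n)=\sum_{g\in\mathcal G}(n-g)^+$. By \eqref{eq:Lambda},
\[
n\Lambda(\kappa)=n(\kappa-L-p)-m(\kappa-\kappa_p)=s(\kappa-L)-\sigma(n).
\]
It remains to show that $\Gamma(n)=L(n-m)+\sigma(n)$ for $n\in\mathcal G$. For $n<3m$, both sides equal $\sum_{i=L}^n i$. For $n\ge2m$, we have $\Gamma(2n)=2\Gamma(n)+2nm$, while \eqref{eq:G} gives
\[
\sigma(2n)=\sum_{g=m+1}^{3m-1}(2n-g)+2\sigma(n)-2\sum_{g=m+1}^{2m-1}(n-g)=2\sigma(n)+m(2n-L).
\]
The claim follows by induction.

Fix distinct demands. In this section all information quantities are conditioned on the files that nobody requests, and are divided by $B$. Suppose that each requested file is equivalent to a collection of independent \emph{pieces}. A piece $\pi$ has an owner (the user who requests it), an entropy $x_\pi$, and a support $\mathcal T_\pi$, which is a set of nodes. Suppose also that the content of every node $c\in I_0$ is determined by the pieces with $c\in\mathcal T_\pi$. Let $\mathcal P$ be the set of all pieces, and define
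\begin{align*}
\mathcal E(I)&=\{\pi:\ \mathcal T_\pi\cap I\ne\emptyset,\ \text{or the owner of $\pi$ is inside }I\},\\
\mathcal D(I)&=\{\pi:\ \mathcal T_\pi\cap I=\emptyset,\ \text{and the owner of $\pi$ straddles }I\}.
\end{align*}
Then
\begin{equation}\label{eq:split}
\mathcal E(I)=\bigl(\mathcal E(I')\cup\mathcal E(I'')\bigr)\sqcup\mathcal D(I).
\end{equation}
For $\mathcal Q,\mathcal E\subseteq\mathcal P$, let $J_{\mathcal Q}(\mathcal E)=I(X;\mathcal E\cap\mathcal Q\mid\mathcal P\setminus\mathcal Q)$.

\begin{lemma}\label{lem:merge}
For every $\mathcal Q\subseteq\mathcal P$,
\begin{equation}\label{eq:merge}
J_{\mathcal Q}(\mathcal E(I_0))+\sum_I J_{\mathcal Q}\bigl(\mathcal E(I')\cap\mathcal E(I'')\bigr)\ \ge\ \sum_I\ \sum_{\pi\in\mathcal D(I)\cap\mathcal Q}x_\pi .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The pieces are independent, so $J_{\mathcal Q}$ is an additive function minus a conditional entropy. Hence it is supermodular. The set $\mathcal E(I')\cup\mathcal E(I'')$ determines all nodes in $I$, so together with $X$ it determines the files of the straddling users. By \eqref{eq:split} and supermodularity,
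\begin{align*}
J_{\mathcal Q}(\mathcal E(I))-\sum_{\pi\in\mathcal D(I)\cap\mathcal Q}x_\pi
&=J_{\mathcal Q}\bigl(\mathcal E(I')\cup\mathcal E(I'')\bigr)\\
&\ge J_{\mathcal Q}(\mathcal E(I'))+J_{\mathcal Q}(\mathcal E(I''))-J_{\mathcal Q}\bigl(\mathcal E(I')\cap\mathcal E(I'')\bigr).
\end{align*}
Sum over $I$ and drop the nonnegative terms of the single nodes.
\end{IEEEproof}

\subsection{Uncoded Placement}

Take the pieces to be the subfiles $\mathbf w_{d_k,\mathcal T}$, and add the inequalities \eqref{eq:merge} for all $K$ rotations of $I_0$. Let $a_\pi$ be the total number of sets $\mathcal D(I)$ that contain $\pi$. A user is inside $s$ rotations of $I_0$ and straddles one interval in each, so $a_\pi\le s$.

By \eqref{eq:split}, the indicator functions satisfy
\[
1_{\mathcal E(I)}+1_{\mathcal E(I')\cap\mathcal E(I'')}=1_{\mathcal E(I')}+1_{\mathcal E(I'')}+1_{\mathcal D(I)} .
\]
Sum this over $I$ and over the rotations. Since no user is inside a single node, the number of sets on the left of \eqref{eq:merge} that contain $\pi$ is, in total,
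\[
\mu_\pi=n|\mathcal T_\pi|+a_\pi .
\]

Order the pieces by nonincreasing $\mu_\pi$, and let $r_\pi=I(X;\pi\mid\text{all earlier pieces})$. Then $\sum_\pi r_\pi\le R$. For an integer $\lambda\ge1$, the set $\mathcal Q=\{\pi:\mu_\pi\le\lambda\}$ is a final segment of the order. Conditioning on further independent pieces can only increase $I(X;\pi\mid\cdot)$, so the chain rule gives $J_{\mathcal Q}(\mathcal E)\le\sum_{\pi\in\mathcal E\cap\mathcal Q}r_\pi$. Therefore
\[
\sum_{\pi:\,\mu_\pi\le\lambda}(\mu_\pi r_\pi-a_\pi x_\pi)\ge0 .
\]
Multiply by $\frac1\lambda-\frac1{\lambda+1}$ and sum over $\lambda\ge1$. Pieces with $\mu_\pi=0$ have $a_\pi=0$, so
\begin{equation}\label{eq:count}
R\ \ge\ \sum_{\pi:\,\mu_\pi\ge1}\frac{a_\pi x_\pi}{\mu_\pi}\ \ge\ \sum_\pi\frac{a_\pi x_\pi}{n|\mathcal T_\pi|+s}.
\end{equation}

A set $\mathcal T$ misses at least $K-|I||\mathcal T|$ rotations of $I$. Hence the numbers $a_\pi$ of the $K$ pieces with support $\mathcal T$ add up to at least $sK-\Gamma(n)|\mathcal T|$. Averaging \eqref{eq:count} over all distinct demands replaces $x_\pi$ by $x_{\mathcal T_\pi}$, and gives
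\[
R\ge\sum_{\mathcal T}x_{\mathcal T}f(|\mathcal T|),\qquad f(z)=\frac{sK-\Gamma(n)z}{nz+s}.
\]
The function $f$ is convex and decreasing for $z\ge0$. By \eqref{eq:mem}, \eqref{eq:tree}, and $K=t\kappa$,
\[
R\ge f(t)=\frac{nt}{nt+s}\,\Lambda(\kappa)\ge\frac t{t+1}\,\Lambda(\kappa).
\]
This is the lower bound of Theorem~\ref{thm:unc}.

\subsection{MDS Placement}

Fix an integer $\ell$ with $\kappa\le\ell\le K$. There are $\lfloor K/\ell\rfloor$ disjoint runs of $\ell$ users, and their files are independent. For one of these runs, which we label $[\ell]$, the collection $W$ of requested files satisfies
\[
I(X;W)\le\varepsilon:=R/\lfloor K/\ell\rfloor .
\]
Put $\varphi(I)=I(X;(Z_c)_{c\in I}\mid W)$.

Let $I_0=[j:j+n-1]$ with $j\in[\ell-s+1]$, so that all users inside $I_0$ belong to $[\ell]$. Extend $I_0$ to $\kappa$ consecutive nodes. Take as pieces the contents of these nodes for the requested files, each with its node as its support. The $\kappa$ pieces of a file determine it, so they are independent and each has entropy $1/\kappa$.

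Apply Lemma~\ref{lem:merge} with $\mathcal Q=\mathcal P$. By \eqref{eq:tree}, the right side is $\sum_I\omega(I)(1-|I|/\kappa)=n\Lambda(\kappa)/\kappa$. A piece in $\mathcal E(I')\cap\mathcal E(I'')$ has its node in one part of $I$ and its owner inside the other. These sets are therefore disjoint for different $I$, and they are all determined by $W$. By supermodularity their terms add up to at most $\varepsilon$. Also $J_{\mathcal P}(\mathcal E(I_0))\le\varepsilon+\varphi(I_0)$. Thus
\begin{equation}\label{eq:window}
\varphi([j:j+n-1])\ge\frac n\kappa\Lambda(\kappa)-2\varepsilon,\qquad j\in[\ell-s+1].
\end{equation}

Let $\delta(c,i)=I(X;Z_c\mid Z_{c-i+1},\dots,Z_{c-1},W)$. Any $\kappa$ consecutive nodes are independent given $W$, so $\delta(c,i)$ is nondecreasing in $i\in[\kappa]$. Using the chain rule in the first and third steps,
\begin{align*}
\sum_{j=1}^{\ell-s+1}\varphi([j:j+n-1])
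&\le\sum_{c=1}^{\ell+m}\sum_{i=1}^n\delta(c,i)
\le\frac n\kappa\sum_{c=1}^{\ell+m}\sum_{i=1}^\kappa\delta(c,i)\\
&\le\frac n\kappa\sum_{j=2-\kappa}^{\ell+m}\varphi([j:j+\kappa-1])
\le\frac n\kappa(\ell+2\kappa)R .
\end{align*}
With \eqref{eq:window}, this yields
\[
\Lambda(\kappa)\le\Bigl(\frac{\ell+2\kappa}{\ell-s+1}+\frac{2\kappa}{n\lfloor K/\ell\rfloor}\Bigr)R .
\]
For $\ell=\lceil\sqrt K\,\rceil$ the factor tends to one, and it does not depend on $N$. This is the lower bound of Theorem~\ref{thm:mds}.

\section{Proofs of Theorems \ref{thm:mds} and \ref{thm:unc}: Proposed Schemes}\label{sec:scheme}\label{sec:det}

We first suppose that the server can send a separate message to each cache node, and design short messages. We then simulate all these messages on the broadcast link, once for each kind of placement.

\subsection{A Code with One Message per Node}

Matrices $\mathbf A_1,\dots,\mathbf A_K$ of size $v\times F$ are \emph{in general position} if any $j$ of them, stacked, have rank $\min\{jv,F\}$.

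\begin{lemma}\label{lem:local}
Let $\kappa\ge L$ be rational and $K\ge2\kappa$. There is a positive integer $v$ such that $F=\kappa v$ and $\rho=\Lambda(\kappa)v$ are integers and the following holds. For any $\mathbf A_1,\dots,\mathbf A_K$ in general position over an infinite field $\mathbb F$, there are matrices $\mathbf E_{c,j}\in\mathbb F^{\rho\times F}$ such that, with
\[
\boldsymbol\xi_c=\sum_{j=1}^K\mathbf E_{c,j}\mathbf x_j\qquad(\mathbf x_1,\dots,\mathbf x_K\in\mathbb F^F),
\]
each $\mathbf x_k$ is a linear function of $(\boldsymbol\xi_c,\ \mathbf A_c\mathbf x_j:\ c\in\mathcal A_k,\ j\in[K])$.
\end{lemma}

The proof needs a counting statement, which is proved in the Appendix. The \emph{span} of an interval is its length minus one. Exactly $g$ intervals of span $g$ contain two given adjacent nodes.

\begin{lemma}\label{lem:hall}
Let $\mathcal S$ be a set of integer intervals that contain $\{0,1\}$ and have spans in $\{g_1,\dots,g_p\}$. For $i\in[m]$, let $\nu_i$ be the number of points outside the window $[1-i:L-i]$ that lie in some member of $\mathcal S$ containing this window. Then
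\[
|\mathcal S|\le\sum_{i=1}^m\min\{\kappa_p-L,\ \nu_i\}.
\]
\end{lemma}

We also use Rado's theorem \cite{Rado} in the following form. Given subspaces $E_1,\dots,E_r$, one can choose linearly independent vectors $e_j\in E_j$ if and only if any $h$ of the subspaces span dimension at least $h$, for every $h$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
Write $\kappa=(1-\theta)\kappa_p+\theta\kappa_{p+1}$ with $0\le\theta<1$, and put $T=\kappa-L$. Then $\Lambda(\kappa)=T-p-\theta$. Choose $v$ such that $\kappa v$ and $\theta v$ are integers.

Let $V$ be the space of row vectors of length $F$. For a set $I$ of nodes, let $V_I\subseteq V$ be spanned by the rows of the $\mathbf A_c$ with $c\in I$. The space $Q_k=V/V_{\mathcal A_k}$ has dimension $Tv$. It consists of the linear forms that user $k$ still needs.

$\bullet$ {\bf Step 1: A code whose state is visible to any $m$ consecutive users.}
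On each arc of the ring with span $g_1,\dots,g_p$, place $v$ \emph{symbols}. On each arc of span $g_{p+1}$, place $\theta v$ symbols. Let $I_r$ be the arc of symbol $r$, and let $Y$ be the vector space with the symbols as a basis. For each $k$ and $r$ we will choose
\[
b_k(r)\in V_{I_r}/V_{\mathcal A_k}\ \text{ if }\mathcal A_k\subseteq I_r,\qquad b_k(r)=0\ \text{ otherwise}.
\]
This defines linear maps $b_k:Y\to Q_k$.

Let $Y_{c,c+1}$ be spanned by the symbols with $c,c+1\in I_r$. By \eqref{eq:Lambda}, its dimension is $mTv$. The $m$ users $k\in[c-m+1:c]$ read both nodes, so their maps $b_k$ depend only on the coordinates in $Y_{c,c+1}$. We claim that the choices can be made so that
\begin{equation}\label{eq:state}
(b_{c-m+1},\dots,b_c):\ Y_{c,c+1}\to Q_{c-m+1}\oplus\dots\oplus Q_c\quad\text{is bijective for every }c .
\end{equation}

Fix $c$. The image of a symbol $r$ may be any vector of $E_r=\bigoplus_k V_{I_r}/V_{\mathcal A_k}$, where $k$ runs over those of the $m$ users with $\mathcal A_k\subseteq I_r$. Take any set of these symbols, let $\mathcal S$ be its set of arcs, and define $\nu_i$ as in Lemma~\ref{lem:hall}. The arcs containing a given window lie in an interval of $2(g_{p+1}+1)-L\le2\kappa\le K$ nodes, so no node is counted twice. By general position, the corresponding spaces $E_r$ span dimension $v\sum_i\min\{T,\nu_i\}$. By Lemma~\ref{lem:hall} for $p$ and for $p+1$, the number of symbols in the set is at most
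\[
v\sum_{i=1}^m\Bigl((1-\theta)\min\{\kappa_p-L,\nu_i\}+\theta\min\{\kappa_{p+1}-L,\nu_i\}\Bigr)\le v\sum_{i=1}^m\min\{T,\nu_i\}.
\]
By Rado's theorem, the determinant of \eqref{eq:state} is a nonzero polynomial in the choices. As $\mathbb F$ is infinite, some choice makes all $K$ determinants nonzero.

$\bullet$ {\bf Step 2: Local parity checks.}
Let $Y_c=Y_{c-1,c}+Y_{c,c+1}$ be spanned by the symbols with $c\in I_r$. Its dimension is $(mT+p+\theta)v$. By \eqref{eq:state}, the map
\[
\Phi_c=(b_{c-m},\dots,b_c):\ Y_c\to Q_{c-m}\oplus\dots\oplus Q_c
\]
is injective. Its cokernel $C_c$ has dimension $(T-p-\theta)v=\rho$.

Let $\iota:\bigoplus_kQ_k\to\bigoplus_cC_c$ be the map whose component $c$ is the class of the entries $c-m,\dots,c$. Then $\iota(Q_k)\subseteq\bigoplus_{c\in\mathcal A_k}C_c$. Moreover,
\begin{equation}\label{eq:ker}
\ker\iota=\{(b_1(y),\dots,b_K(y)):\ y\in Y\}.
\end{equation}
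The inclusion $\supseteq$ is clear. Conversely, an element of the kernel has a preimage $y_c$ under every $\Phi_c$. By \eqref{eq:state}, $y_c$ and $y_{c+1}$ agree on their common symbols. Each $I_r$ is connected, so the $y_c$ are restrictions of a single $y\in Y$.

$\bullet$ {\bf Step 3: The messages.}
Fix a user $j$ and a linear section $s_j:Q_j\to V$ of the quotient map. For every symbol $r$ we have $s_jb_j(r)\in V_{I_r}$. Split this vector among the nodes of $I_r$. This gives $s_jb_j=\sum_c\zeta_{j,c}$, where $\zeta_{j,c}:Y\to V_{\{c\}}$ depends only on the coordinates in $Y_c$. Since $\Phi_c$ is injective, there are linear maps $\eta_{j,c,k}:Q_k\to V_{\{c\}}$ with $\zeta_{j,c}=\sum_{k=c-m}^c\eta_{j,c,k}b_k$.

Define $\Theta_j:\bigoplus_kQ_k\to V$ by
\[
\Theta_j(q)=1_{\{k=j\}}\,s_j(q)-\sum_{c\in\mathcal A_k}\eta_{j,c,k}(q),\qquad q\in Q_k .
\]
By construction $\Theta_j$ vanishes on \eqref{eq:ker}. Hence $\Theta_j=\Psi_j\iota$ for some linear map $\Psi_j:\bigoplus_cC_c\to V$. Let the rows of $\mathbf E_{c,j}$ be the images under $\Psi_j$ of a fixed basis of $C_c$.

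$\bullet$ {\bf Step 4: Decoding.}
For $q\in Q_k$, the vector $\iota(q)$ involves only the nodes in $\mathcal A_k$. From their messages, user $k$ computes
\[
\sum_j\Psi_j(\iota(q))\,\mathbf x_j=s_k(q)\,\mathbf x_k-\sum_j\sum_{c\in\mathcal A_k}\eta_{j,c,k}(q)\,\mathbf x_j .
\]
The double sum is a function of the vectors $\mathbf A_c\mathbf x_j$ with $c\in\mathcal A_k$. So the user obtains $s_k(q)\mathbf x_k$ for all $q\in Q_k$. Since $V=s_k(Q_k)\oplus V_{\mathcal A_k}$, it recovers $\mathbf x_k$.
\end{IEEEproof}

In both schemes below, a file consists of $v$ \emph{columns}, and we apply Lemma~\ref{lem:local} to each column. Let $\mathbf x_{j,e}$ be column $e$ of the file requested by user $j$. Node $c$ then needs $\rho v$ values, which we arrange in $\rho$ vectors of length $v$. Each vector has the form
\begin{equation}\label{eq:lane}
\sum_{j,e}\mathbf C_{c,j,e}\,\mathbf x_{j,e},\qquad \mathbf C_{c,j,e}\text{ of size }v\times F .
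\end{equation}
We will show that one broadcast column delivers one such vector to all nodes at once. The load is then $\rho/v=\Lambda(\kappa)$. The nodes do no computation: each user computes these vectors from the broadcast and the nodes that it reads.

\subsection{MDS Placement: Delivery by Differentiation}

Let the entries of $\mathbf A_1,\dots,\mathbf A_K$ be independent indeterminates $a=(a_1,\dots,a_{KvF})$, and apply Lemma~\ref{lem:local} over $\overline{\mathbb F}_2(a)$. Choose a point $a^0$ over $\overline{\mathbb F}_2$ at which the $\mathbf A_c$ are in general position and no denominator of an encoding or decoding coefficient vanishes. All constants involved lie in a finite field $\mathbb F_q$ of characteristic two. Put
\[
\mathcal R=\mathbb F_q[a]\big/\bigl((a_i-a_i^0)^2:\ i\in[KvF]\bigr).
\]
This is a finite local ring, in which every polynomial that is nonzero at $a^0$ is a unit. The decoding identities of Lemma~\ref{lem:local} therefore hold over $\mathcal R$. In characteristic two, the derivatives $\partial/\partial a_i$ annihilate the generators of the ideal, so they are derivations of $\mathcal R$.

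$\bullet$ {\bf Placement phase:} A column is a vector $\mathbf x\in\mathcal R^F$. Node $c$ stores $\mathbf A_c\mathbf x\in\mathcal R^v$ for every column of every file. This is a fraction $1/\kappa$ of the library. If $\kappa$ is an integer, any $\kappa$ of the matrices form an invertible matrix over $\mathcal R$, so the placement is MDS.

$\bullet$ {\bf Delivery phase:} To deliver \eqref{eq:lane}, define the derivations
\[
D_{j,e}=\sum_{c}\sum_{i,i'}(\mathbf C_{c,j,e})_{i,i'}\,\frac{\partial}{\partial(\mathbf A_c)_{i,i'}},
\]
and let them act entrywise. Then $D_{j,e}\mathbf A_c=\mathbf C_{c,j,e}$ for every $c$. The server broadcasts the column
\[
\mathbf X=\sum_{j,e}D_{j,e}\,\mathbf x_{j,e}\in\mathcal R^F .
\]
By the Leibniz rule,
\begin{equation}\label{eq:leib}
\sum_{j,e}\mathbf C_{c,j,e}\,\mathbf x_{j,e}=\sum_{j,e}D_{j,e}(\mathbf A_c\mathbf x_{j,e})-\mathbf A_c\mathbf X .
\end{equation}
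The right side depends only on $\mathbf X$ and the content of node $c$. This completes the proof of Theorem~\ref{thm:mds}.

\subsection{Uncoded Placement: Delivery by Tensor Products}

Let $\tau=\lfloor t\rfloor$ and $\kappa'=\lceil K/\tau\rceil+m$. Apply Lemma~\ref{lem:local} over $\overline{\mathbb F}_2$, with $\kappa'$ in place of $\kappa$, on an auxiliary ring of $2\kappa'$ nodes. Keep only the nodes $[\kappa']$ and the users $[\kappa'-m]$, and set the other vectors $\mathbf x_j$ to zero. After a change of basis, $\mathbf A_c$ selects block $c$ out of $\kappa'$ blocks of $v$ coordinates. All coefficients lie in a finite field $\mathbb F_q$.

Partition the $K$ actual users into $\tau$ groups of at most $\kappa'-m$ consecutive users. If group $h$ starts at user $k_h+1$, its users read only nodes among $k_h+1,\dots,k_h+\kappa'$. Each group uses its own copy of the code above.

$\bullet$ {\bf Placement phase:} A column is a tensor in $(\mathbb F_q^F)^{\otimes\tau}$. A superscript $(h)$ means that a matrix acts on tensor factor $h$. For all $h\in[\tau]$ and $c\in[\kappa']$, node $k_h+c$ stores $\mathbf A_c^{(h)}\mathbf x$ for every column $\mathbf x$. These are the entries whose $h$-th index lies in block $c$. The placement is thus uncoded, and each entry is stored at most $\tau$ times. We split the files into $K$ parts and use the $K$ rotations of the scheme on them. Every node then stores at most a fraction $\tau/K\le M/N$ of the library.

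$\bullet$ {\bf Delivery phase:} Group $h$ applies its code along factor $h$. Let $\widehat{\mathbf C}_{j,e}$ be the $F\times F$ matrix obtained by stacking the matrices $\mathbf C_{c,j,e}$ of \eqref{eq:lane} over $c\in[\kappa']$, so that $\mathbf A_c\widehat{\mathbf C}_{j,e}=\mathbf C_{c,j,e}$. The server broadcasts the column
\[
\mathbf X=\sum_{h=1}^\tau\sum_{j,e}\widehat{\mathbf C}^{(h)}_{j,e}\,\mathbf x_{k_h+j,e},
\]
where $k_h+j$ runs over group $h$. Maps on different factors commute, so
\[
\mathbf A_c^{(h)}\mathbf X=\sum_{j,e}\mathbf C^{(h)}_{c,j,e}\,\mathbf x_{k_h+j,e}+\sum_{h'\ne h}\sum_{j,e}\widehat{\mathbf C}^{(h')}_{j,e}\bigl(\mathbf A_c^{(h)}\mathbf x_{k_{h'}+j,e}\bigr).
\]
The last sum is determined by the content of node $k_h+c$. The first sum is the vector \eqref{eq:lane} that group $h$ needs at this node. All users therefore decode, with load $\Lambda(\kappa')$. This completes the proof of Theorem~\ref{thm:unc}.

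\subsection{An Example with $L=2$ and $M=N/4$}

Here $\Lambda(4)=1$, and we may take $v=1$. A file is a vector in $\mathcal R^4$, and node $c$ stores its product with a row vector $\mathbf a_c$. Let $\mathbf x_k$ be the file requested by user $k$, and use the node messages
\[
\xi_c=\mathbf a_{c+1}\mathbf x_{c-1}+\mathbf a_{c-1}\mathbf x_c .
\]
User $k$ reads nodes $k$ and $k+1$. It removes the cached term $\mathbf a_{k+1}\mathbf x_{k-1}$ from $\xi_k$, and the cached term $\mathbf a_k\mathbf x_{k+1}$ from $\xi_{k+1}$. It then knows $\mathbf a_c\mathbf x_k$ for $c\in[k-1:k+2]$, and hence $\mathbf x_k$.

Let $D_k$ be the derivation with $D_k\mathbf a_k=\mathbf a_{k-1}$, $D_k\mathbf a_{k+1}=\mathbf a_{k+2}$, and $D_k\mathbf a_c=0$ for all other $c$. By \eqref{eq:leib}, the single vector $\sum_kD_k\mathbf x_k$ delivers every $\xi_c$. The load is $1$ for any number $K\ge8$ of users, whereas \eqref{eq:sep} tends to $3/2$.

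\section{Conclusion}\label{sec:concl}

We determined the many-user load of cyclic MACC exactly under MDS placement, and to within $L$ files under arbitrary uncoded placement. The $L$-separated placement is optimal among uncoded placements to first order for small $LM/N$, but it misses a logarithmic gain.

Three questions remain open. We have not closed the additive gap in Theorem~\ref{thm:unc}, which matters when $\kappa$ is comparable to $L$. Outside the range of Corollary~\ref{cor:all}, we do not know whether other coded placements can go below $\Lambda$. Finally, the subpacketization of the MDS scheme is exponential in $K$, and that of the uncoded scheme is exponential in $t$. We have not tried to reduce either.

\appendices
\section{Proof of Lemma~\ref{lem:hall}}

Write $(a,b)$ for the interval $[1-a:b]$, where $a,b\ge1$. Its span is $a+b-1$, and window $i$ is $(i,L-i)$. Call $(a,b)$ \emph{central} if $a,b>m$. A central interval contains all $m$ windows.

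Let $\mathcal I$ be the set of all $(a,b)$ with spans in $\{g_1,\dots,g_p\}$, and put $T=\kappa_p-L$. Then $|\mathcal I|=mT$. We prove that for every $\mathcal U\subseteq[m]$, with $u=|\mathcal U|$,
\begin{equation}\label{eq:goal}
\Xi:=|\mathcal I\setminus\mathcal S|+\sum_{i\in\mathcal U}\nu_i\ \ge\ uT .
\end{equation}
The lemma follows by taking $\mathcal U=\{i:\nu_i<T\}$.

$\bullet$ {\bf Step 1: The case $p\le2m-1$.}
The spans are $m+o$ with $o\in[p]$, so $T=\sum_{o=1}^p(1+o/m)$. We match distinct intervals to distinct pairs $(i,c)$, where $i\in\mathcal U$, the point $c$ lies outside window $i$, and the interval contains both. At most $\sum_{i\in\mathcal U}\nu_i$ matched intervals lie in $\mathcal S$. Hence $\Xi$ is at least the size of the matching.

For $i\in\mathcal U$ and $o\in[p]$, match $(i,L-i+o)$ to the $o$-th point to the right of window $i$. To the $o$-th point to its left, match
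\[
\begin{cases}
(i+o,\ L-i),&\text{if }i+o\notin\mathcal U,\\
(m+i,\ 2m+1-i-o),&\text{if }i+o\in\mathcal U\text{ and }2m-o\le p .
\end{cases}
\]
The interval in the second line is central, has span $m+(2m-o)$, and contains $(i+o,L-i)$. All the chosen intervals are distinct.

A left point stays unmatched only if $i+o\in\mathcal U$ and $o\le p':=\min\{p,2m-1-p\}\le m-1$. The number of pairs in $\mathcal U$ at distance at most $p'$ is at most
\[
\sum_{o=1}^{p'}(u-o)^+\le u\sum_{o=1}^{p'}\Bigl(1-\frac om\Bigr)=u\sum_{o=1}^{p}\Bigl(1-\frac om\Bigr).
\]
The equality holds because the terms $o$ and $2m-o$ cancel. So the matching has size at least $2up-u\sum_{o\le p}(1-o/m)=uT$.

$\bullet$ {\bf Step 2: Removing a long span.}
Now let $p\ge2m$, so that $g_p\ge4m$, and use induction on $p$. Let $\alpha$ and $\beta$ be the largest values of $a$ and of $b$ among the central members of $\mathcal S$. If there are none, put $\alpha=\beta=m$.

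Suppose that $g:=g_p\ge\alpha+\beta$. Then none of the $g-2m$ central intervals of span $g$ lies in $\mathcal S$. For $i\in\mathcal U$, consider the interval of span $g$ with $a=i$ and the one with $b=L-i$. Each is either missing from $\mathcal S$, or adds to $\nu_i$ a point that no shorter interval containing window $i$ reaches. So deleting span $g$ from $\mathcal I$ and $\mathcal S$ lowers $\Xi$ by at least $g-2m+2u\ge ug/m$. It lowers $uT$ by exactly $ug/m$, and \eqref{eq:goal} follows by induction.

$\bullet$ {\bf Step 3: Reduction to the $m$ largest spans.}
We may now assume $g_p<\alpha+\beta$, and thus $\alpha,\beta>m$. Let $\mathcal H$ be the set of the $m$ largest spans, and let $\bar g$ be their mean. By \eqref{eq:mean}, $T=2\bar g-L$. Put $\mathcal U'=\{L-i:i\in\mathcal U\}$ and
\[
\psi_{\mathcal U}(z)=|\mathcal U\cap[1:z]|+(z-m)^+,\qquad z\in\mathbb Z .
\]

The points of $[1-\alpha:\beta]$ contribute $\alpha+\beta-L$ to each $\nu_i$. For $g\in\mathcal H$, there are $\psi_{\mathcal U}(g-\beta)$ intervals of span $g$ that have $b>\beta$ and either $a>m$ or $a\in\mathcal U$. Each of them adds one more to $\Xi$. Indeed, it is missing from $\mathcal S$, or else $a\in\mathcal U$ and it adds the new point $b$ to $\nu_a$.

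In the same way, the intervals with $a>\alpha$ add $\psi_{\mathcal U'}(g-\alpha)$. No interval is counted on both sides, since $a+b\le\alpha+\beta$. Therefore
\[
\Xi-uT\ge\Delta_{\mathcal U}(\beta)+\Delta_{\mathcal U'}(\alpha),\qquad
\Delta_{\mathcal U}(\beta):=\sum_{g\in\mathcal H}\psi_{\mathcal U}(g-\beta)-u(\bar g-\beta).
\]
It remains to show that $\Delta_{\mathcal U}(\beta)+\Delta_{\mathcal U'}(\alpha)\ge0$.

$\bullet$ {\bf Step 4: Well-spaced spans.}
For all $z$,
\begin{equation}\label{eq:psi}
\psi_{\mathcal U}(z)\ge(z-m+u)^+ .
\end{equation}
Apply this to the set $\mathcal H_u$ of the $u$ largest spans, and bound the other terms by zero. This gives
\begin{equation}\label{eq:top}
\Delta_{\mathcal U}(\beta)\ \ge\ \frac1m\sum_{g\in\mathcal H_u}\ \sum_{g'\in\mathcal H\setminus\mathcal H_u}(g-g')\ -\ u(m-u).
\end{equation}
The same bound holds for $\Delta_{\mathcal U'}(\alpha)$. The differences of the ranks of $g$ and $g'$ in $\mathcal H$ add up to $mu(m-u)/2$. So the right side of \eqref{eq:top} is always at least $-u(m-u)/2$. It is nonnegative if each $g-g'$ is at least twice the rank difference.

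The latter condition holds for $p\ge3m-1$, because then all elements of $\mathcal H$ are even. Otherwise $p=2m-1+h$ with $1\le h<m$, and
\[
\mathcal H=[2m+h:3m-1]\ \cup\ \{4m+2r:\ 0\le r<h\}.
\]
The condition still holds if $u\le h$, since $(4m+2r)-(3m-i)\ge2(r+i)$ for $i\le m$. So assume $u>h$.

$\bullet$ {\bf Step 5: The remaining cases.}
Suppose first that $\alpha>3m$; the case $\beta>3m$ is symmetric. We have $\bar g=\frac{5m-1}2+2h+\frac{h(h-1)}{2m}$. Apply \eqref{eq:psi} to the $h$ largest spans to get
\begin{align*}
\Delta_{\mathcal U'}(\alpha)&\ge hu+h(h-1)+(u-h)(\alpha-3m)-u(\bar g-3m)\\
&\ge\frac{u(m+1)}2-hu+\frac{h(h-1)}2 .
\end{align*}
Adding $\Delta_{\mathcal U}(\beta)\ge-u(m-u)/2$ gives a sum of at least $(u-h)(u-h+1)/2\ge0$.

Finally, let $\alpha,\beta\le3m$. Put $\chi(z)=\psi_{\mathcal U}(z)-uz/m$, so that $\Delta_{\mathcal U}(\beta)=\sum_{g\in\mathcal H}\chi(g-\beta)$. We have $\chi(z)=u|z|/m$ for $z\le0$, and $\chi(z)=(z-m)(1-u/m)$ for $z\ge m$. For $z\in[m]$,
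\[
\chi(z)\le\min\{u(m-z)/m,\ z(1-u/m)\}.
\]
Hence replacing $z$ by its residue in $[m]$ modulo $m$ never increases $\chi(z)$. Replacing a span $4m+2r$ by $4m+r$ does not increase $\chi(g-\beta)$ either, because $\beta\le3m$ and $\chi$ is nondecreasing on $[m,\infty)$. After the latter replacement, $\mathcal H$ is a complete residue system modulo $m$. Thus
\[
\Delta_{\mathcal U}(\beta)\ge\sum_{z=1}^m\chi(z)=\sum_{i\in\mathcal U}\Bigl(\frac L2-i\Bigr).
\]
The same argument gives $\Delta_{\mathcal U'}(\alpha)\ge\sum_{i\in\mathcal U}(i-L/2)$. These two bounds add up to zero, which proves \eqref{eq:goal} and the lemma. \hfill$\blacksquare$

\end{document}
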